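\documentclass[11pt]{amsart}
\usepackage[top=1.3in, bottom=1.3in, left=1.25in, right=1.25in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\title[Transfinite Reduction of Divisors]{Transfinite Reduction of Divisors on Metric Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{abstract}
We give a short proof of Backman's theorem that greedy reduction of a divisor $D$ on a metric graph has worst case running time $\omega^{\Theta(\deg(D))}$. The lower bound comes from repeating one sequence of four firings on one graph with five edges. The proof determines the exponent to be $\deg(D)/2+O(1)$, and it shows that the exponent cannot be bounded in terms of the genus, which answers a question of Norine.
\end{abstract}

\maketitle

\section{Introduction}

Reduced divisors are the main tool in the Riemann--Roch theorem of Baker and Norine for graphs \cite{BN}, and they play a similar role for metric graphs \cite{HKN, MZ}. They are computed by firing chips toward a base point $q$ until this is no longer possible. On a metric graph the choice of firings matters. Luo \cite{Luo} proved that the firings selected by Dhar's burning algorithm finish in finite time. Backman \cite{Backman} showed that arbitrary greedy firings need not, and that if one passes to limits and continues, the worst case running time is $\omega^{\Theta(\deg(D))}$.

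Backman's lower bound is built from a graph which simulates the Euclidean algorithm. He glues $n$ copies of it together, introduces further firings by which one copy recharges another, and chooses the edges long enough to accommodate $n$ nested series of firing lengths. The construction is described for $n=2$, with the general case left to the reader. Backman and Huynh \cite{BH} follow the same plan for the Ford--Fulkerson algorithm. We know of no other proof of the theorem.

In this paper we remove the gluing, the recharging firings and the series. All copies of the Euclidean algorithm run on the same two edges of a fixed graph, and whatever is subtracted from one copy is added to the next. Thus a Euclidean step is itself a recharge, and a conservation law keeps the chips on their edges. We obtain running time $\omega^n$ with $2n+5$ chips. We then show that limits exist, because a potential decreases, and that running time $\omega^n$ requires at least $2n+1$ chips. The proofs are self-contained.

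Several ingredients are borrowed. Subtraction by two opposite firings is from \cite{Backman}. So is the plan of proving the upper bound by counting chips at vertices (see also \cite{BH}); our addition is that each limit gains two such chips rather than one. The golden ratio is used as in the classical non-terminating network flows \cite{FF, Zwick}. The potential is the standard $j$-function, which was applied to reduced divisors by Baker and Shokrieh \cite{BS} and by Luo \cite{Luo2}.

\section{Chip-Firing and Reduced Divisors}

Let $\Gamma$ be a compact connected metric graph with a base point $q$. Let $V$ consist of $q$ and all points of valence other than 2. We call these points {\it vertices}; they cut $\Gamma$ into finitely many {\it edges}. A {\it divisor} is a finite sum $D=\sum_p D(p)\,(p)$ with integer coefficients, pictured as $D(p)$ {\it chips} at each point $p$. Its {\it degree} is $\sum_p D(p)$, and it is {\it effective} if no coefficient is negative. For a continuous piecewise affine function $f$, let $Q(f)$ be the formal sum of points whose coefficient at $p$ is minus the sum of the outgoing slopes of $f$ at $p$. Two divisors are {\it linearly equivalent} if they differ by $Q(f)$ for some $f$ with integer slopes.

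Let $X$ and $Y$ be disjoint nonempty closed connected subsets of $\Gamma$ with $q\in Y$. Suppose that the rest of $\Gamma$ is a disjoint union of open intervals of a common length $\epsilon>0$, each running from $X$ to $Y$ and containing no vertex. The function $f$ which equals $\epsilon$ on $X$, equals $0$ on $Y$, and is affine on the intervals is a {\it firing} of {\it length} $\epsilon$. Replacing $D$ by $D-Q(f)$ moves one chip across each interval from $X$ to $Y$ and leaves all other chips in place, including any which lie inside the intervals. The firing is {\it legal} if $D-Q(f)$ is nonnegative away from $q$, and {\it maximal} if some moving chip arrives at a vertex. These are the firings of \cite{Backman}. We take $X$ and $Y$ closed so that a chip may start or finish at a vertex, as it does in the examples there.

A divisor which is nonnegative away from $q$ is {\it $q$-reduced} if it has no legal firing. Any legal firing can be made maximal by letting its chips travel on until one meets a vertex. The {\it greedy reduction algorithm} starts from a divisor which is nonnegative away from $q$ and performs arbitrary maximal legal firings for as long as there are any.

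The coefficient $D(q)$ has no influence on the algorithm, so from now on we take $D$ to be effective. (If $D(q)<0$, then $\deg(D)$ in a running time bound must be read as the number of chips away from $q$.) We topologize the effective divisors of degree $d$ as the compact metrizable space $\Gamma^d/S_d$ of unordered $d$-tuples of points.

\section{An Infinite Greedy Reduction}

Let $B$ be the metric graph with vertices $u,v,q$, three edges $e_1,e_2,e_3$ joining $u$ to $v$, and edges $uq$ and $vq$, all of length 1. The {\it height} of a point of $e_i$ is its distance from $v$ along $e_i$. Put $\rho=(\sqrt5-1)/2$, so that $\rho+\rho^2=1$.

Fix $n\geq1$, and let $T$ be the set of nonnegative vectors $t=(t_0,\dots,t_n)$ with sum $\frac1{2n}$. For $t\in T$, let $E_t$ be the divisor of degree $2n+5$ on $B$ with the following chips (Figure \ref{fig}):
\begin{itemize}
\item for $0\leq k\leq n$, a chip $a_k$ at height $t_k$ on $e_1$ and a chip $b_k$ at height $\rho t_k$ on $e_2$;
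\item a chip $c$ at $u$;
\item two {\it outer} chips on $uq$ and $vq$, at distance $w(t)=\rho^{-1}\sum_k(n-k)t_k$ from $u$ and $v$ respectively.
\end{itemize}
Since $w(t)\leq\frac1{2\rho}<1$, the outer chips are short of $q$. The divisor $E_t$ depends continuously on $t$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[chip/.style={circle,draw,fill=white,inner sep=1.8pt}]
\coordinate (u) at (0,0);
\coordinate (v) at (8,0);
\coordinate (q) at (4,-1.6);
\draw (u) to[bend left=60] node[pos=.3,above]{$e_1$}
  node[chip,pos=.55,label=above:$a_1$]{}
  node[chip,pos=.75,label=above:$a_0$]{} (v);
\draw (u) to[bend left=23] node[pos=.3,above]{$e_2$}
  node[chip,pos=.66,label=above:$b_1$]{}
  node[chip,pos=.82,label=above:$b_0$]{} (v);
\draw (u) -- node[pos=.3,above]{$e_3$} (v);
\draw (u) -- node[chip,pos=.35]{} (q);
\draw (v) -- node[chip,pos=.35]{} (q);
\node[chip,label=left:$u$,label=below:$c$] at (u) {};
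\fill (v) circle (1.2pt) node[right]{$v$};
\fill (q) circle (1.2pt) node[below]{$q$};
\end{tikzpicture}
\caption{The graph $B$ and a divisor $E_t$ with $n=1$, not to scale.}\label{fig}
\end{figure}

Think of $t_0,\dots,t_n$ as the contents of a row of glasses. Our only move is to pour the fraction $\rho$ of one glass into the preceding glass.

\begin{lemma}\label{pour}
Let $t\in T$ and $1\leq k\leq n$, and suppose that $t_k>0$. Obtain $t'\in T$ from $t$ by replacing $(t_{k-1},t_k)$ with $(t_{k-1}+\rho t_k,\ \rho^2t_k)$. Then four maximal legal firings take $E_t$ to $E_{t'}$.
\end{lemma}

\begin{proof}
Each firing has a {\it center}, $u$ or $v$, and moves one chip away from the center along each of the four edges there. The set $X$ is the union of the four segments, possibly of length zero, from the center to these chips. The set $Y$ consists of the fifth edge and the far ends of the other four, each of which is attached to the fifth. Both sets are connected, and $q\in Y$.

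Write $x=t_k$ and $y=t_{k-1}$. The table gives the heights of the chips moved on $e_1,e_2,e_3$. The fourth moving chip is the outer chip on the side of the center.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|l|l}
\text{center}&\text{length}&\text{on }e_1&\text{on }e_2&\text{on }e_3\\ \hline
u&\rho x& a_k\colon x\to\rho^2x & b_k\colon \rho x\to\mathbf{0} & c\colon 1\to1-\rho x\\
v&\rho x& a_{k-1}\colon y\to y+\rho x & b_k\colon 0\to\rho x & c\colon 1-\rho x\to\mathbf{1}\\
u&\rho^2x& a_k\colon \rho^2x\to\mathbf{0} & b_k\colon \rho x\to\rho^3x & c\colon 1\to1-\rho^2x\\
v&\rho^2x& a_k\colon 0\to\rho^2x & b_{k-1}\colon \rho y\to\rho y+\rho^2x & c\colon 1-\rho^2x\to\mathbf{1}
\end{array}
\]
All heights lie in $[0,1]$ because $x+y\leq\frac12$. Each outer chip advances by a total of $\rho x+\rho^2x=x=w(t')-w(t)$, so it stays short of $q$ and the final divisor is $E_{t'}$. The firings are legal because they move chips which are present. They are maximal because in each row a chip arrives at a vertex, as marked in bold.
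\end{proof}

\begin{theorem}[cf.\ Backman \cite{Backman}, Theorem 2]
There is an effective divisor of degree 7 on $B$ for which the greedy reduction algorithm can perform infinitely many firings.
\end{theorem}

\begin{proof}
Take $n=1$ and $t=(0,\frac12)$, and keep pouring from glass 1. It is never empty.
\end{proof}

\section{Ordinal Running Time}

A {\it greedy reduction} of $D$ of {\it duration} $\tau$, where $\tau$ is an ordinal, is a family $(D_\alpha)_{\alpha\leq\tau}$ with $D_0=D$ which obeys two rules. Each $D_{\alpha+1}$ is obtained from $D_\alpha$ by a maximal legal firing, whose length we denote by $\epsilon_\alpha$, and $D_\lambda=\lim_{\alpha\to\lambda}D_\alpha$ for each limit ordinal $\lambda\leq\tau$. If $D_\tau$ is $q$-reduced, then $\tau$ is the {\it running time} of this run of the algorithm. We first check that the second rule can always be obeyed, so that a run stops only at a $q$-reduced divisor equivalent to $D$.

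\begin{lemma}\label{limit}
Let $\lambda$ be a limit ordinal, and let $(D_\alpha)_{\alpha<\lambda}$ obey the two rules. As $\alpha\to\lambda$, the divisors $D_\alpha$ converge to a divisor linearly equivalent to $D_0$, and $\epsilon_\alpha\to0$.
\end{lemma}

\begin{proof}
We recall the $j$-function. If $Q(f)=0$, then the set where $f$ is largest is open and closed, so $f$ is constant. Hence for each $p\in\Gamma$ there is at most one piecewise affine $j_p$ with $j_p(q)=0$ and $Q(j_p)=(p)-(q)$. It exists for $p\in V$, since $Q$ maps the functions which are affine on edges and vanish at $q$ injectively to the real sums of vertices of degree zero, and both spaces have dimension $|V|-1$. If $p$ lies a fraction $\theta$ of the way along an edge of length $\ell$ from $p_0$ to $p_1$, then $j_p$ is $(1-\theta)j_{p_0}+\theta j_{p_1}$ plus the tent function on that edge with peak $\theta(1-\theta)\ell$ at $p$. In particular, $p\mapsto j_p$ is continuous in the supremum norm.

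Let $d=\deg(D_0)$, and for $E\in\Gamma^d/S_d$ put $\Phi(E)=\sum_pE(p)j_p$. The map $\Phi$ is continuous, and it is injective because $Q(\Phi(E))=E-d\,(q)$. For a legal firing $f$ we have
\[
\Phi(E-Q(f))=\Phi(E)-f,
\]
since the two sides vanish at $q$ and have the same image under $Q$. As $f\geq0$ and $\Phi$ is continuous, $\Phi(D_\alpha)$ is pointwise nonincreasing in $\alpha$. Every cluster point $E$ of the $D_\alpha$ as $\alpha\to\lambda$ therefore satisfies $\Phi(E)=\inf_\alpha\Phi(D_\alpha)$. By injectivity there is at most one cluster point, so by compactness the $D_\alpha$ have a limit $D_\lambda$. It follows that $\epsilon_\alpha=\|\Phi(D_\alpha)-\Phi(D_{\alpha+1})\|_\infty\to0$.

For linear equivalence we show that $\Phi(D_0)-\Phi(D_\lambda)$ has integer slopes. By induction this holds for $\Phi(D_0)-\Phi(D_\alpha)$ with $\alpha<\lambda$. On a closed interval which avoids $V$ and the chips of $D_0$ and $D_\lambda$, these functions are eventually affine, so their limit has integer slope there.
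\end{proof}

For the lower bound, we always pour from the first nonempty glass among $1,\dots,n$.

\begin{lemma}\label{lower}
For every $n\geq1$, some effective divisor of degree $2n+5$ on $B$ has a greedy reduction of duration at least $\omega^n$.
\end{lemma}

\begin{proof}
We prove the following by induction on $k=1,\dots,n$. If $t\in T$ has $t_k>0$ and $t_i=0$ for $0<i<k$, then a greedy reduction of duration at least $\omega^k$ leads from $E_t$ to $E_{t^*}$, where $t^*$ is obtained from $t$ by emptying glass $k$ into glass $0$. The lemma is the case $k=n$ and $t=(0,\dots,0,\frac1{2n})$.

Pour once from glass $k$ by Lemma \ref{pour}, and then, if $k>1$, empty glass $k-1$ into glass $0$ by the inductive hypothesis. This round takes at least $\omega^{k-1}$ steps. It multiplies the content of glass $k$ by $\rho^2$, puts the difference in glass $0$, and leaves the other glasses as they were. We may therefore repeat it $\omega$ times, which takes at least $\omega^{k-1}\cdot\omega=\omega^k$ steps. The limit exists by Lemma \ref{limit}, and it is $E_{t^*}$ because the vectors at the ends of the rounds converge to $t^*$.
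\end{proof}

The construction spends two chips on each factor of $\omega$. This cannot be avoided, because an infinite run needs two incommensurable distances.

\begin{lemma}\label{upper}
On any metric graph, a greedy reduction of duration $\omega^n$, where $0\leq n<\omega$, ends with at least $2n+1$ chips at vertices.
\end{lemma}

\begin{proof}
Let $m(E)$ be the number of chips of $E$ at vertices. We claim that at any limit time $\lambda$ of a greedy reduction,
\begin{equation}\label{gain}
m(D_\lambda)\geq m(D_\alpha)+2\qquad\text{for all sufficiently large }\alpha<\lambda.
\end{equation}
Choose $r>0$ so that every edge is longer than $4r$ and every chip of $D_\lambda$ outside $V$ is at distance more than $2r$ from $V$. By Lemma \ref{limit}, for all large $\alpha<\lambda$ we have $\epsilon_\alpha<r$, and $D_\alpha$ has exactly $m(D_\lambda)$ {\it near} chips, at distance less than $r$ from $V$, while its other chips are at distance more than $2r$. The firing at such a time is too short to change which chips are near. It changes the distance of each near chip from $V$ by $0$ or $\pm\epsilon_\alpha$, and by maximality $\epsilon_\alpha$ is one of these distances.

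Suppose that at such a time $\alpha$ the distances of the near chips from $V$ were all integer multiples of one number $\delta>0$. The same would then be true at times $\alpha+1,\alpha+2,\dots$, giving $\epsilon_{\alpha+i}\geq\delta$ for all $i<\omega$. This contradicts Lemma \ref{limit} at $\alpha+\omega\leq\lambda$. Hence at least two of the distances are nonzero, which proves \eqref{gain}.

We now induct on $n$. The case $n=0$ is the definition of a maximal firing. In a reduction of duration $\omega^{n+1}$, each time $\omega^n\cdot i$ with $1\leq i<\omega$ is the end of a reduction of duration $\omega^n$, so $m(D_{\omega^n\cdot i})\geq2n+1$. These times are cofinal in $\omega^{n+1}$, and \eqref{gain} gives $m(D_{\omega^{n+1}})\geq2n+3$.
\end{proof}

We arrive at Backman's theorem \cite[Theorem 3]{Backman} in a sharper form.

\begin{theorem}
On any metric graph, every run of the greedy reduction algorithm on an effective divisor of degree $d$ terminates in fewer than $\omega^{\lceil d/2\rceil}$ steps. For each $d\geq7$, some run on an effective divisor of degree $d$ on $B$ takes at least $\omega^{\lceil d/2\rceil-3}$ steps. In particular, the worst case running time is $\omega^{\Theta(\deg(D))}$.
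\end{theorem}

\begin{proof}
By Lemma \ref{upper}, a run which reached time $\omega^{\lceil d/2\rceil}$ would have more than $d$ chips. For the lower bound, apply Lemma \ref{lower} with $n=\lceil d/2\rceil-3$, and if $d$ is even add one chip at $v$ which is never moved.
\end{proof}

Norine asked whether the running time on a metric graph of genus $g$ is at most $\omega^{f(g)}$ for some polynomial $f$; the question is recorded at the end of \cite{Backman}. Since $B$ has genus 3 and does not depend on $n$, Lemma \ref{lower} shows that no function $f\colon\mathbb N\to\mathbb N$ has this property. We leave open the additive constant in the exponent. For $n\geq1$, the least degree which permits a greedy reduction of duration $\omega^n$ lies between $2n+1$ and $2n+5$. What is its exact value?

\end{document}
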